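\documentclass[reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}^1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\ev}{\mathsf{ev}}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Span}{span}
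\DeclareMathOperator{\pr}{pr}

\title[On the relaxed BLD theorem]{On an elementary proof\\ of the relaxed bounded-length-distortion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R. D. Oleinik has shown that a metric measure space of Hausdorff dimension at most $d$ admits a Luzin--Lipschitz map into $\R^d$ that changes the length of almost every curve by a bounded factor. We give a short proof with the same constants. A counting lemma for cubes in a grid replaces both the theory of fragment-wise differentiable structures and the multilinear Kakeya inequality beneath it. No reference measure is used, and the resulting map works for every rectifiable curve. We also recover the versions of the theorem whose hypotheses involve Weaver derivations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background information}
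By the theorem of J. Nash \cite{N}, a Riemannian manifold can be placed in a Euclidean space without changing the length of any curve. M. Gromov \cite[Section 2.4.11]{Gr} showed that, if smoothness and injectivity are given up, the target can have the dimension of the manifold. For general metric spaces one asks only that lengths be preserved up to a bounded factor. This is the bounded-length-distortion (BLD) condition, and E. Le Donne \cite{LD} conjectured that every compact length space of finite Hausdorff dimension has a BLD embedding into a Euclidean space.

R. D. Oleinik \cite{O1} recently proved a relaxed statement of this kind, and applied it to metric-valued Sobolev maps in \cite{O2}. In that statement the map is Lipschitz only on each of countably many pieces, and a family of curves that is negligible with respect to a reference measure is discarded. Its proof, the only one we know of, has two layers. The first bounds the dimension of the module of Weaver derivations by the Hausdorff dimension. It is imported from the work of D. Bate, S. Eriksson-Bique, and E. Soultanis \cite[Theorems 1.6 and 5.5]{BES} and rests on a bound for the number of independent Alberti representations. That bound comes from L. Guth's multilinear Kakeya inequality \cite{Gu} through \cite[Theorem 5.3]{BKO}, or alternatively from the theorem of G. De Philippis and F. Rindler \cite{DR}. The second layer selects measurable Auerbach bases in the module, approximates their duals by differentials, and returns to curves through a duality between modulus and plans. Since the dimension hypothesis involves no measure, the following is natural to ask.

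\begin{ques}\label{ques}
Can the map be built directly from the coverings that define the Hausdorff dimension, and can it be made to work for all rectifiable curves?
\end{ques}

\subsection{Framework and results}
We answer both parts of Question~\ref{ques} affirmatively. Throughout, $\X$ is a nonempty separable metric space, $d\geq 0$ is an integer, and $\e>0$. We write $|\cdot|_p$ for the $\ell_p$-norm on $\R^d$ and $\Len_p$ for the corresponding length. As in \cite{O1}, the length of a possibly discontinuous path is the $\Ha^1$-measure of its image counted with multiplicity, and curves are treated as special cases of fragments, whose domains are compact subsets of $\R$. These notions and the modulus $\Mod_\infty^{\m}$ are recalled in Section~\ref{ss:frag}.

We call $\varphi\colon\X\to\R^d$ \emph{piecewise $1$-Lipschitz} if $\X$ has a countable Borel partition on each member of which $\varphi$ is $1$-Lipschitz with respect to $|\cdot|_\infty$. Such a map is Borel. For every reference measure it is $1$-Luzin--Lipschitz in the sense of \cite{O1}, where the pieces need only cover almost all of $\X$.

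Our first result contains the main theorem of that paper, \cite[Theorem 1.5]{O1}.

\begin{theo}\label{theo:main}
Suppose $\dimH\X<d+1$. Then there is a piecewise $1$-Lipschitz map $\varphi\colon\X\to\R^d$ such that
\begin{equation}\label{eq:main}
\Len_\infty(\varphi\circ\gamma)\leq\Len_{\X}(\gamma)\leq(1+\e)\Len_1(\varphi\circ\gamma)
\end{equation}
for every rectifiable fragment $\gamma$. In particular, for any Borel measure $\m$ on $\X$, the estimate holds for $\Mod_\infty^{\m}$-a.e. curve.
\end{theo}

The other two results are \cite[Theorem 1.6]{O1} and the closing theorem of \cite[Section 5.5]{O1}. Their hypotheses concern the module $\mathcal{X}_{\m}$ of Weaver derivations and are explained in Section~\ref{ss:der}. In both, $\X$ is locally complete and $\m$ is a locally finite Borel measure on $\X$.

\begin{theo}\label{theo:eucl}
Suppose $\dimH\X<d+1$ and $(\X,\m)$ is infinitesimally Euclidean. Then there is a piecewise $1$-Lipschitz map $\varphi\colon\X\to\R^d$ such that
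\begin{equation}\label{eq:eucl}
\Len_2(\varphi\circ\gamma)\leq\Len_{\X}(\gamma)\leq(1+\e)\Len_2(\varphi\circ\gamma)
\end{equation}
for $\Mod_\infty^{\m}$-a.e. fragment $\gamma$.
\end{theo}

\begin{theo}\label{theo:module}
Suppose $\dim\mathcal{X}_{\m}\leq d$. Then some piecewise $1$-Lipschitz map $\varphi\colon\X\to\R^d$ satisfies \eqref{eq:main} for $\Mod_\infty^{\m}$-a.e. fragment. If $(\X,\m)$ is also infinitesimally Euclidean, the same is true with \eqref{eq:eucl} in place of \eqref{eq:main}.
\end{theo}

The proof of Theorem~\ref{theo:main} has three steps. By counting cubes, we split a subset of $\R^n$ of dimension less than $n$ into $n$ parts, the $i$th of which is negligible for curves nearly parallel to the $i$th axis (Theorem~\ref{theo:split}). We then embed $\X$ in $\ell^\infty$ and apply this to countably many linear images of $\X$ in $\R^{d+1}$. At each point, the velocities that are not ruled out span at most $d$ dimensions (Proposition~\ref{prop:dim}). Finally, Cramer's rule gives $d$ coordinates that control the norm on this span, and these coordinates are the map (Proposition~\ref{prop:map}). Beyond basic real analysis, the only result used is the area formula for Lipschitz paths. Theorems~\ref{theo:eucl} and~\ref{theo:module} need one more step, which produces derivations from curves.

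Several of the ideas come from earlier work. Splitting a small set according to the directions of curves, starting from a finite covering lemma, is the method by which G. Alberti, M. Cs\"ornyei, and D. Preiss \cite{ACP} constructed weak tangent fields for planar null sets. Our counting lemma is a dual counterpart of Guth's estimate for Lipschitz graphs \cite[Theorem 7]{Gu}. It uses his device of losing a fixed factor at each scale, in an argument that he says was partly suggested by work of Cs\"ornyei and P. Jones. Its weights are a multiscale form of the telescoping factorization for the Loomis--Whitney inequality, for which see A. Carbery, T. H\"anninen, and S. Valdimarsson \cite{CHV}. Tangent fields are pulled back through countably many linear maps by G. C. David, S. Eriksson-Bique, and R. Schul \cite[Section 1.2]{DES}. They treat $\Ha^2$-null subsets of Hilbert space in this way, and note that a bound by the Hausdorff dimension in general would follow from a result on null sets announced by Cs\"ornyei and Jones. We do not need that result, because our sets have dimension strictly less than $n$. The use of Auerbach's lemma and of norming sets to obtain the constants follows \cite{O1}, although here it takes place in a single vector space. The sources for the step with derivations are given in Section~\ref{ss:der}.

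\section{Preliminaries}

In this section we introduce coordinates on $\X$ and express lengths in terms of them.

\subsection{General notation}
We write $\#S$ for the cardinality of a set $S$, $\Le$ for the Lebesgue outer measure on $\R$, and $\Ha^s$ for the $s$-dimensional Hausdorff measure. The norm of $\ell^\infty$ is $\|\cdot\|$, and its coordinate functionals are $\pi_j$, $j\in\Nat$. Its unit ball
\[
K=[-1,1]^{\Nat}
\]
always carries the product topology. Thus $K$ is compact and metrizable, and the norm is lower semicontinuous on it. A linear map $\ell^\infty\to\R^n$ is \emph{rational} if each of its components is a finite sum $\sum_j a_j\pi_j$ with $a_j\in\mathbb{Q}$. There are countably many such maps. A subspace of $\ell^\infty$ is \emph{Euclidean} if its norm comes from an inner product.

Fix $x_0\in\X$. The $1$-Lipschitz functions on $\X$ that vanish at $x_0$ form a compact metrizable space under pointwise convergence. Let $(g_j)$ be a dense sequence in it. Every distance function is, up to a constant, a limit of functions $g_j$, so $x\mapsto(g_j(x))_j$ is an isometric embedding. From now on we regard $\X$ as a subset of $\ell^\infty$, with $g_j=\pi_j|_{\X}$.

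\subsection{On curve fragments}\label{ss:frag}
We use the definitions of \cite[Section 5.1]{O1}. A \emph{fragment} is a continuous map $\gamma$ from a nonempty compact subset of $\R$ to $\X$. It is a curve if its domain is an interval. It is \emph{rectifiable} if $\gamma\circ\sigma=\widehat\gamma\circ\widehat\sigma$, where $\widehat\gamma$ is a Lipschitz fragment and $\sigma,\widehat\sigma$ are nondecreasing continuous maps of one compact subset of $\R$ onto the respective domains. For any map $\beta$ from a subset of $\R$ to a metric space $\Y$, put
\[
\Len_{\Y}(\beta)=\int_{\Y}\#\beta^{-1}(y)\dd\Ha^1(y),
\]
with the lower integral if the integrand is not measurable. For a Borel function $\rho\colon\X\to[0,\infty]$, put $\int_\gamma\rho=\int_{\X}\rho(x)\,\#\gamma^{-1}(x)\dd\Ha^1(x)$ if $\gamma$ is rectifiable, and $\int_\gamma\rho=\infty$ otherwise. The modulus $\Mod_\infty^{\m}$ of a family of fragments is the infimum of $\|\rho\|_{L^\infty(\m)}$ over all $\rho$ with $\int_\gamma\rho\geq1$ throughout the family. Testing with $\rho=\infty\cdot\one_N$ shows that, for a Borel set $N$ with $\m(N)=0$,
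\begin{equation}\label{eq:mod}
\text{$\Mod_\infty^{\m}$-a.e. fragment $\gamma$ is rectifiable and satisfies }\int_\gamma\one_N=0.
\end{equation}

A nondecreasing surjection has at most countably many fibers with more than one point. Precomposing with it therefore changes a multiplicity function only on a countable set. Hence $\Len_{\X}(\gamma)$, $\Len_p(\varphi\circ\gamma)$, and $\int_\gamma\rho$ do not change when $\gamma$ is replaced by $\widehat\gamma$, whatever the map $\varphi$ is. After rescaling time, \emph{we may replace any rectifiable fragment by a $1$-Lipschitz one}.

The area formula \cite[Theorems 2 and 7]{K} reads as follows. If $T\subseteq\R$ is compact and $\beta\colon T\to\Y$ is Lipschitz, then the metric speed $\mathsf{ms}_\beta(t)=\lim_{T\ni t'\to t}\mathsf{d}_{\Y}(\beta(t'),\beta(t))/|t'-t|$ exists for a.e. $t\in T$, and
\begin{equation}\label{eq:area}
\int_{T'}\mathsf{ms}_\beta(t)\dd t=\int_{\Y}\#\big(\beta^{-1}(y)\cap T'\big)\dd\Ha^1(y)
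\end{equation}
for every Borel set $T'\subseteq T$, the last integrand being measurable.

Let $\gamma\colon T\to\X$ be a $1$-Lipschitz fragment. Its \emph{slopes} on a set $T'\subseteq T$ are the vectors
\[
\frac{\gamma(t')-\gamma(t)}{t'-t}\in K,\qquad t,t'\in T',\quad t\neq t'.
\]
Extend $\gamma$ affinely across the gaps of $T$ and differentiate each coordinate. We see that, for a.e. $t\in T$, the slopes converge in $K$ as $t'\to t$ to a vector $\gamma'(t)$. Moreover,
\begin{equation}\label{eq:speed}
\mathsf{ms}_\gamma(t)=\|\gamma'(t)\|\qquad\text{for a.e. }t\in T.
\end{equation}
Here ``$\geq$'' is the lower semicontinuity of the norm, and ``$\leq$'' holds at the Lebesgue points of $\|\gamma'\|$ because $\|\gamma(b)-\gamma(a)\|\leq\int_a^b\|\gamma'\|$ for $a<b$.

\begin{lem}\label{lem:slopes}
Let $\gamma\colon T\to\X$ be a $1$-Lipschitz fragment and let $U\subseteq K$ be open. Then $\{t:\gamma'(t)\in U\}$ is a countable union of sets of diameter at most $1$ on each of which all slopes of $\gamma$ lie in $U$.
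\end{lem}

\begin{proof}
For each $t$ in this set there is $r\in\Nat$ such that the slope between $t$ and $t'$ lies in $U$ whenever $t'\in T$ and $0<|t'-t|\leq1/r$. Group the points by the least such $r$, and cut each group into countably many parts of diameter at most $1/r$.
\end{proof}

\section{On sets of small Hausdorff dimension}

This section contains the geometric part of the proof, which takes place in $\R^n$.

Fix integers $n\geq1$ and $M\geq2$. A \emph{cube of generation $k$} is a set $M^{-k}(z+[0,1)^n)$ with $z\in\mathbb{Z}^n$. We write $\pr_i$ for the $i$th coordinate projection, and call $G\subseteq\R^n$ an \emph{$i$-graph} if
\[
M|y_j-z_j|\leq|y_i-z_i|\qquad\text{for all $y,z\in G$ and $j\neq i$}.
\]

\begin{theo}\label{theo:split}
Let $0<s<n$ and suppose $M^{1-s/n}\geq2^n$. Then every $S\subseteq\R^n$ with $\Ha^s(S)=0$ is covered by Borel sets $S_1,\dots,S_n$ such that $\Le(\pr_i(G\cap S_i))=0$ for each $i$ and every $i$-graph $G$.
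\end{theo}

We first prove a finite version.

\begin{lem}\label{lem:count}
Any family $\F$ of cubes of generation $k$ in $[0,1)^n$ can be written as $\F_1\cup\dots\cup\F_n$ so that every $i$-graph meets at most $2^{(n-1)k}(\#\F)^{1/n}$ cubes of $\F_i$.
\end{lem}

\begin{proof}
Assume $\F\neq\varnothing$. Encode a point $y\in[0,1)^n$ by interleaving the base-$M$ digits of its coordinates: for $r\geq0$ and $1\leq j\leq n$, position $rn+j$ of the code holds $\lfloor M^{r+1}y_j\rfloor\bmod M$. The first $rn$ digits specify the cube of generation $r$ containing $y$, so $\F$ becomes a set of words of length $kn$.

By a prefix we mean an initial segment of a word of $\F$. For a prefix $u$ of length $l$, let $c(u)$ be the number of words of $\F$ that begin with $u$, let $u|_h$ consist of the first $h$ digits of $u$, and put
\[
w_i(u)=\prod_{\substack{1\leq h\leq l\\ h\equiv i\ (\mathrm{mod}\ n)}}\frac{c(u|_h)}{c(u|_{h-1})},\qquad i=1,\dots,n.
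\]
For $u\in\F$, the product $w_1(u)\cdots w_n(u)$ telescopes to $1/\#\F$. Hence $\F$ is the union of the families
\[
\F_i=\big\{u\in\F: w_i(u)\geq(\#\F)^{-1/n}\big\}.
\]

Fix an $i$-graph $G$, which we may assume to lie in $[0,1)^n$. Call a prefix \emph{visited} if it begins the code of a point of $G$. Let $\Sigma_l$ be the sum of $w_i$ over the visited prefixes of length $l$, so that $\Sigma_0\leq1$. Let $l=rn+j\leq kn$ with $r\geq0$ and $1\leq j\leq n$. Every visited prefix of length $l$ extends a visited prefix $u$ of length $l-1$, and there are two cases.
\begin{enumerate}
\item[I)] Suppose $j=i$. The values of $c$ on the one-digit extensions of $u$ add up to $c(u)$, so their weights $w_i$ add up to $w_i(u)$. Thus $\Sigma_l\leq\Sigma_{l-1}$.
\item[II)] Suppose $j\neq i$. Then each one-digit extension of $u$ has weight $w_i(u)$. The points of $G$ whose codes begin with $u$ lie in one cube of generation $r$. As $G$ is an $i$-graph, their $j$th coordinates differ by less than $M^{-r-1}$. So at most two extensions are visited, and $\Sigma_l\leq2\Sigma_{l-1}$.
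\end{enumerate}
It follows that $\Sigma_{kn}\leq2^{(n-1)k}$. Each cube of $\F_i$ that meets $G$ contributes at least $(\#\F)^{-1/n}$ to this sum, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:split}]
The conclusion is preserved by translations and countable unions, so assume $S\subseteq[0,1)^n$. A set of diameter $\delta\in(0,1)$ is covered by $2^n$ grid cubes of side at most $M\delta$. Since $\Ha^s(S)=0$, for each $q\geq1$ we can therefore cover $S$ by cubes $Q\subseteq[0,1)^n$ of generations at least $q$ with $\sum_Q\operatorname{side}(Q)^s\leq2^{-q}$. Let $\F^k$ consist of the cubes of generation $k$ that occur in any of these covers. Then $\#\F^k\leq M^{sk}$, and each point of $S$ lies in a cube of $\F^k$ for infinitely many $k$.

Split each $\F^k$ by Lemma~\ref{lem:count}, and let $S_i^k$ be the union of the cubes of $\F_i^k$. The Borel sets $S_i=\bigcap_q\bigcup_{k\geq q}S_i^k$ cover $S$. For an $i$-graph $G$ we have
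\[
\Le\big(\pr_i(G\cap S_i^k)\big)\leq M^{-k}\,2^{(n-1)k}M^{sk/n}\leq2^{-k}.
\]
Sum over $k\geq q$ and let $q\to\infty$.
\end{proof}

\section{Velocity fields}

We now attach to each point of $\X$ a set of possible velocities, bound the dimension of its span, and turn this bound into a map.

\subsection{Definition and main estimate}
The sets are defined by excluding velocities.

\begin{defi}
Let $A\subseteq\X$ be Borel and let $U\subseteq K$ be open. The pair $(A,U)$ is \emph{forbidden} if every $1$-Lipschitz fragment $\gamma$ satisfies
\[
\Le\big(\{t:\gamma(t)\in A,\ \gamma'(t)\in U\}\big)=0.
\]
A \emph{velocity field} is a family of sets of the form
\[
V(x)=K\setminus\bigcup_{\alpha\colon x\in A_\alpha}U_\alpha,\qquad x\in\X,
\]
where $(A_\alpha,U_\alpha)_\alpha$ is a countable family of forbidden pairs.
\end{defi}

Since the family is countable, every $1$-Lipschitz fragment satisfies
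\begin{equation}\label{eq:inV}
\gamma'(t)\in V(\gamma(t))\qquad\text{for a.e. }t.
\end{equation}
Furthermore,
\begin{equation}\label{eq:borel}
\{x\in\X:V(x)\cap F=\varnothing\}\quad\text{is Borel for every $F_\sigma$ set $F\subseteq K$}.
\end{equation}
It suffices to check this for compact $F$. In that case the set is the union of the sets $\bigcap_{\alpha\in I}A_\alpha$ over all finite $I$ with $F\subseteq\bigcup_{\alpha\in I}U_\alpha$.

\begin{prop}\label{prop:dim}
If $\dimH\X<d+1$, then there is a velocity field $V$ with $\dim\Span V(x)\leq d$ for every $x\in\X$.
\end{prop}

\begin{proof}
Put $n=d+1$, choose $s$ with $\dimH\X<s<n$, and take $M$ as in Theorem~\ref{theo:split}. Every rational map $R\colon\ell^\infty\to\R^n$ is Lipschitz, so $\Ha^s(R(\X))=0$. Let $S_{R,1},\dots,S_{R,n}$ be the cover of $R(\X)$ given by that theorem. With $e_1,\dots,e_n$ the standard basis of $\R^n$, put
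\[
A_{R,i}=\X\cap R^{-1}(S_{R,i}),\qquad U_{R,i}=\Big\{v\in K:|Rv-e_i|_\infty<\frac1{2M}\Big\}.
\]

We claim that these pairs are forbidden. By Lemma~\ref{lem:slopes}, it is enough to show that $\Le(T')=0$ whenever a $1$-Lipschitz fragment $\gamma$ maps $T'$ into $A_{R,i}$ and has all its slopes on $T'$ in $U_{R,i}$. For $\beta=R\circ\gamma$, $t,t'\in T'$, and $j\neq i$, we have
\[
|\beta_i(t')-\beta_i(t)|\geq\frac{|t'-t|}{2},\qquad|\beta_j(t')-\beta_j(t)|\leq\frac{|t'-t|}{2M}.
\]
So $\beta(T')$ is an $i$-graph contained in $S_{R,i}$, and $\beta_i(T')$ is null. By the first inequality, $T'$ is a Lipschitz image of $\beta_i(T')$. This proves the claim.

Let $V$ be the field defined by all these pairs, and suppose that $v_1,\dots,v_n\in V(x)$ are linearly independent. They remain independent after restriction to some $n$ coordinates, so a linear map in those coordinates sends each $v_i$ to $e_i$. A sufficiently close rational map $R$ has $v_i\in U_{R,i}$ for all $i$. But $x\in A_{R,i}$ for some $i$, and then $v_i\notin V(x)$, a contradiction.
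\end{proof}

\subsection{Passage to maps}
The next statement is common to all three theorems.

\begin{prop}\label{prop:map}
Let $V$ be a velocity field and let $N\subseteq\X$ be a Borel set such that $\dim\Span V(x)\leq d$ for all $x\notin N$.
\begin{enumerate}
\item[\rm I)] There is a piecewise $1$-Lipschitz map $\varphi\colon\X\to\R^d$ that satisfies \eqref{eq:main} for every rectifiable fragment $\gamma$ with $\int_\gamma\one_N=0$.
\item[\rm II)] If $\Span V(x)$ is Euclidean for all $x\notin N$, the same holds with \eqref{eq:eucl} in place of \eqref{eq:main}.
\end{enumerate}
\end{prop}

We need one fact from linear algebra. Let $\Lambda$ be the countable set of rational maps $\ell^\infty\to\R^d$ each of whose components $\sum_ja_j\pi_j$ has $\sum_j|a_j|\leq1$. Every $L\in\Lambda$ satisfies $|Lv|_\infty\leq\|v\|$.

\begin{lem}\label{lem:linear}
Let $W\subseteq\ell^\infty$ be a subspace of dimension at most $d$. Suppose that $(p,q)=(\infty,1)$, or that $W$ is Euclidean and $(p,q)=(2,2)$. Then there is $L\in\Lambda$ such that every $v\in W$ satisfies
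\begin{equation}\label{eq:linear}
|Lv|_p\leq\|v\|\leq(1+\e)|Lv|_q.
\end{equation}
\end{lem}

\begin{proof}
Put $r=\dim W$. If $r=0$, take $L=0$. Assume $r\geq1$.

In the first case we use Auerbach's argument. The functionals $\pi_j|_W$ form a bounded spanning subset of $W^*\cong\R^r$. Choose $r$ of them, with indices $j_1,\dots,j_r$, whose determinant is in absolute value at least $(1+\e)^{-1}$ times the supremum over all such choices. By Cramer's rule, each $\pi_j|_W$ is a combination of the chosen functionals with coefficients of absolute value at most $1+\e$. Hence $L=(\pi_{j_1},\dots,\pi_{j_r},0,\dots,0)$ works.

In the second case, restrict to $W$ the functionals allowed as components of maps in $\Lambda$. The closure of this set is convex and has support function $v\mapsto\|v\|$, so it is the unit ball of $W^*$. Let $J\colon W\to(\R^d,|\cdot|_2)$ be a linear isometric embedding and put $c=(1+\e)^{-1/2}$. The components of $cJ$ lie in that ball, so some $L\in\Lambda$ has $|Lv-cJv|_2\leq(c-c^2)\|v\|$ on $W$. Then $c^2\|v\|\leq|Lv|_2\leq(2c-c^2)\|v\|\leq\|v\|$.
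\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:map}]
Take $(p,q)=(\infty,1)$ for I) and $(p,q)=(2,2)$ for II). For $L\in\Lambda$, let $B_L$ be the set of $x\in\X$ such that \eqref{eq:linear} holds for all $v\in V(x)$. The vectors of $K$ that violate \eqref{eq:linear} form an $F_\sigma$ set: it is the union of the open set $\{\|v\|>(1+\e)|Lv|_q\}$ and the closed sets $\{\|v\|+1/k\leq|Lv|_p\}$, $k\in\Nat$. So $B_L$ is Borel by \eqref{eq:borel}. By Lemma~\ref{lem:linear}, these sets cover $\X\setminus N$. Choose a Borel partition $(Q_L)_{L\in\Lambda}$ of $\X$ with $Q_L\subseteq B_L\cup N$, and put
\[
\varphi(x)=Lx\qquad\text{for }x\in Q_L.
\]
This map is piecewise $1$-Lipschitz.

Let $\gamma$ be a rectifiable fragment with $\int_\gamma\one_N=0$. We may assume that it is $1$-Lipschitz. Apply \eqref{eq:area} to $\gamma$ and to $L\circ\gamma$ on $T_L=\gamma^{-1}(Q_L)$. Multiplicities add over the sets $T_L$, so, with \eqref{eq:speed},
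\[
\Len_{\X}(\gamma)=\sum_L\int_{T_L}\|\gamma'(t)\|\dd t,\qquad
\Len_r(\varphi\circ\gamma)=\sum_L\int_{T_L}|L\gamma'(t)|_r\dd t\quad(r=p,q).
\]
For a.e. $t\in T_L$, the vector $v=\gamma'(t)$ satisfies \eqref{eq:linear}. Where $\gamma(t)\in B_L$, this follows from \eqref{eq:inV}. On $\gamma^{-1}(N)$, we have $\gamma'=0$ a.e. by \eqref{eq:area} and \eqref{eq:speed}. Integrating \eqref{eq:linear} finishes the proof.
\end{proof}

\section{Application to metric measure spaces}

Theorem~\ref{theo:main} needs nothing further, and a reader interested only in it can go to Section~\ref{ss:final}. For the other two theorems, we construct a velocity field from derivations.

\subsection{On Weaver derivations}\label{ss:der}
In this subsection, $\X$ is locally complete and $\m$ is a locally finite Borel measure on it. Then $\X$ is open in its completion, hence Polish, and $\m$ is $\sigma$-finite. So countably many compact sets, each of finite measure, cover almost all of $\X$.

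As in \cite[Section 5.2]{O1}, a \emph{derivation} is a linear map $D$ from the Lipschitz functions on $\X$ to $L^\infty(\m)$ with the following properties:
\begin{enumerate}
\item[I)] it is bounded on the set of $1$-Lipschitz functions;
\item[II)] $D(fg)=fDg+gDf$ for bounded Lipschitz $f$ and $g$;
\item[III)] $Df_k\to Df$ weakly$^*$ whenever $1$-Lipschitz functions $f_k$ converge pointwise to $f$.
\end{enumerate}
Derivations form an $L^\infty(\m)$-module $\mathcal{X}_{\m}$. The pointwise norm $|D|$ is the a.e. least function that dominates $|Df|$ a.e. for every $1$-Lipschitz $f$. The inequality $\dim\mathcal{X}_{\m}\leq d$ means that no $d+1$ derivations are independent over a set of positive measure. Here $D_0,\dots,D_d$ are independent over $E$ if $\one_E\sum_i\rho_iD_i=0$, with $\rho_i\in L^\infty(\m)$, forces all $\rho_i$ to vanish a.e. on $E$. The space $(\X,\m)$ is \emph{infinitesimally Euclidean} if $|D|^2=\langle D,D\rangle$ for a symmetric $L^\infty(\m)$-bilinear form on $\mathcal{X}_{\m}$ with values in the measurable functions. We use only the consequence that any two derivations satisfy the parallelogram law a.e.

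Choosing uniformly bounded Borel representatives, we associate with a derivation $D$ the vectors $\vec D(x)=(Dg_j(x))_j\in\ell^\infty$. They satisfy
\begin{equation}\label{eq:norm}
|D|(x)=\|\vec D(x)\|\qquad\text{for $\m$-a.e. }x.
\end{equation}
Indeed, $D$ vanishes on constants by I), and every $1$-Lipschitz $f$ is, up to a constant, a pointwise limit of functions $g_j$. By III), the bound $|Dg_j|\leq\|\vec D\|$ passes to $Df$. The opposite inequality is immediate.

\begin{prop}\label{prop:der}
There is a velocity field $V$ with the following properties.
\begin{enumerate}
\item[\rm I)] If $\dim\mathcal{X}_{\m}\leq d$, then $\dim\Span V(x)\leq d$ for $\m$-a.e. $x$.
\item[\rm II)] If $(\X,\m)$ is infinitesimally Euclidean, then $\Span V(x)$ is Euclidean for $\m$-a.e. $x$.
\end{enumerate}
\end{prop}

The proof uses the classical Glicksberg--K\"onig--Seever decomposition, a form of Rainwater's lemma \cite[Section 9.4]{R}. We recall it with its standard proof.

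\begin{lem}\label{lem:rain}
Let $\mu$ be a finite Borel measure on a compact metric space $Z$, and let $\mathcal{N}$ be a nonempty, convex, weakly$^*$ compact set of probability measures on $Z$. Then there are $\nu_0\in\mathcal{N}$ and a Borel set $F\subseteq Z$ such that $\mu|_{Z\setminus F}\ll\nu_0$ and $\nu(F)=0$ for all $\nu\in\mathcal{N}$.
\end{lem}

\begin{proof}
Choose $\nu_0\in\mathcal{N}$ so that the $\nu_0$-singular part $\mu_s$ of $\mu$ has the least possible mass; a countable convex combination of a minimizing sequence, with positive coefficients, will do. Then $\mu_s\perp\nu$ for every $\nu\in\mathcal{N}$, since otherwise $(\nu_0+\nu)/2$ would do better. So, for each $\nu$, the infimum of $\int h\dd\nu+\int(1-h)\dd\mu_s$ over continuous $h\colon Z\to[0,1]$ is zero. This expression is affine and continuous in each variable. By the minimax theorem, some $h_k$ makes it at most $2^{-k}$ for all $\nu\in\mathcal{N}$ at once. The set $F=\{\sum_kh_k=\infty\}$ is null for every $\nu\in\mathcal{N}$ and carries $\mu_s$.
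\end{proof}

A \emph{box} is a product $U=\prod_jI_j$ of nonempty, relatively open subintervals of $[-1,1]$ with rational endpoints, all but finitely many of which equal $[-1,1]$. Boxes form a countable base of $K$. The next lemma says that a box is either forbidden or reached by a derivation. It combines the use of Rainwater's lemma for curves in \cite{AM,B} with A. Schioppa's construction of derivations by averaging along curves \cite{S}; see also \cite[Lemmas 4.2 and 7.1]{BES}.

\begin{lem}\label{lem:box}
For every nonempty compact set $E\subseteq\X$ and every box $U$, there are a Borel set $A\subseteq E$ and a derivation $D$ such that $(A,U)$ is forbidden and $\vec D(x)\in\overline U$ for $\m$-a.e. $x\in E\setminus A$.
\end{lem}

\begin{proof}
Fix $u\in U$ and consider the norm-compact set
\[
Z=\big\{\lambda x+(1-\lambda)y+\tau u:\ x,y\in E,\ \lambda,\tau\in[0,1]\big\}\subseteq\ell^\infty.
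\]
Let $\Gamma$ be the set of curves $\eta\colon[0,1]\to Z$ with all slopes in $\overline U$. It is nonempty, and it is compact in the uniform metric by the Arzel\`a--Ascoli theorem. Put $\ev(\eta,t)=\eta(t)$. As $P$ ranges over the probability measures on $\Gamma$, the measures $\nu_P=\ev_{\#}(P\otimes\Le|_{[0,1]})$ form a convex, weakly$^*$ compact set. Lemma~\ref{lem:rain}, applied to $\m|_E$, gives a measure $P$ and a Borel partition $E=A\cup B$ such that $\m|_B\ll\nu_P$ and $A$ is null for every measure in this set. In particular, $\Le(\eta^{-1}(A))=0$ for every $\eta\in\Gamma$.

To see that $(A,U)$ is forbidden, we use Lemma~\ref{lem:slopes}. Let a $1$-Lipschitz fragment $\gamma$ map a nonempty set $T'$ of diameter at most $1$ into $A$, with slopes in $U$. Translate time so that $\inf T'=0$. On $\overline{T'}$, the fragment has values in $E$ and slopes in $\overline U$. Interpolate affinely across the gaps of $\overline{T'}$, and continue with velocity $u$ until time $1$. Since $\overline U$ is convex, this gives a curve $\eta\in\Gamma$. Hence $T'\subseteq\eta^{-1}(A)$ is null.

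We turn to the derivation. For a Lipschitz function $f$ on $\X$, extend $f|_E$ to a function $\widetilde f$ on $Z$ with the same Lipschitz constant, and put
\[
\partial f(\eta,t)=\one_B(\eta(t))\,(\widetilde f\circ\eta)'(t).
\]
Two Lipschitz functions on $[0,1]$ have equal derivatives a.e. on the set where they agree. So any other Lipschitz extension gives the same $\partial f$ almost everywhere. Consequently $\partial$ is linear, satisfies the Leibniz rule, and has $|\partial f|\leq\operatorname{Lip}(f)$. Define $Df=0$ on $\X\setminus B$ and
\[
Df(x)=\mathbb{E}\,[\,\partial f\mid\ev=x\,]\qquad\text{for }x\in B,
\]
the conditional expectation being taken under $P\otimes\Le|_{[0,1]}$. Since $\m|_B\ll\nu_P$, this defines an element of $L^\infty(\m)$, and $D$ inherits linearity and properties I) and II) from $\partial$.

For III), let $h\in L^1(\m)$ and write $h\,\m|_B=\widehat h\,\nu_P$ with $\widehat h\in L^1(\nu_P)$ vanishing off $B$. Then
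\[
\int_{\X}h\,Df\dd\m=\int_\Gamma\int_0^1\widehat h(\eta(t))\,(\widetilde f\circ\eta)'(t)\dd t\dd P(\eta).
\]
If $1$-Lipschitz functions $f_k$ converge pointwise to $f$, they converge uniformly on $E$. So the extensions $\widetilde f_k(z)=\min_{x\in E}(f_k(x)+\|z-x\|)$ converge uniformly to the corresponding extension $\widetilde f$. Thus $(\widetilde f_k\circ\eta)'\to(\widetilde f\circ\eta)'$ weakly$^*$ in $L^\infty([0,1])$ for every $\eta$. The inner integrals therefore converge for $P$-a.e. $\eta$. They are dominated by the $P$-integrable function $\int_0^1|\widehat h(\eta(t))|\dd t$, and III) follows.

Finally, $\pi_j$ extends $g_j$, and $(\pi_j\circ\eta)'\in\overline{I_j}$ a.e. for every $\eta\in\Gamma$. Averaging gives $Dg_j\in\overline{I_j}$ a.e. on $B$. Hence $\vec D\in\overline U$ a.e. on $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:der}]
Apply Lemma~\ref{lem:box} to all boxes and to countably many compact sets that cover almost all of $\X$. The forbidden pairs so obtained define a velocity field $V$. List the derivations as $D_1,D_2,\dots$, and let $H(x)$ be the norm-closed span of the vectors $\vec D_k(x)$ in $\ell^\infty$. For a.e. $x$, every box $U$ either is disjoint from $V(x)$ or has some $\vec D_k(x)$ in its closure. Hence
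\begin{equation}\label{eq:closure}
V(x)\text{ is contained in the closure of $K\cap H(x)$ in $K$}\qquad\text{for $\m$-a.e. }x.
\end{equation}

Under the hypothesis of I), we have $\dim H(x)\leq d$ a.e. Indeed, any $d+1$ of the derivations $D_k$ are independent over the Borel set where their vectors are linearly independent, as one sees by applying a relation between them to each $g_j$. All these sets are therefore null.

Under the hypothesis of II), \eqref{eq:norm} shows that, outside one null set, the parallelogram law holds for all pairs of finite rational combinations of the vectors $\vec D_k(x)$. So $H(x)$ is a Hilbert space for a.e. $x$.

In either case, for a.e. $x$ the unit ball $K\cap H(x)$ of $H(x)$ is weakly compact. The coordinates are weakly continuous, so this ball is compact, and hence closed, in $K$. Now \eqref{eq:closure} gives $V(x)\subseteq H(x)$, which proves both assertions.
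\end{proof}

\subsection{Proofs of the main results}\label{ss:final}
It remains to apply Proposition~\ref{prop:map} to the fields we have constructed.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Apply assertion I) of Proposition~\ref{prop:map}, with $N=\varnothing$, to the field of Proposition~\ref{prop:dim}. The statement about the modulus follows from \eqref{eq:mod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:eucl}]
Take together the forbidden pairs that define the fields of Propositions~\ref{prop:dim} and~\ref{prop:der}. The resulting velocity field is the pointwise intersection of the two. Outside a Borel $\m$-null set $N$, its span is Euclidean and has dimension at most $d$. Assertion II) of Proposition~\ref{prop:map} and \eqref{eq:mod} give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:module}]
Apply Proposition~\ref{prop:map} to the field of Proposition~\ref{prop:der}, with $N$ a Borel $\m$-null set containing the exceptional points, and use \eqref{eq:mod}.
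\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ACP} G. Alberti, M. Cs\"ornyei, and D. Preiss, \emph{Structure of null sets in the plane and applications}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 3--22.

\bibitem{AM} G. Alberti and A. Marchese, \emph{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. \textbf{26} (2016), 1--66.

\bibitem{B} D. Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. \textbf{28} (2015), 421--482.

\bibitem{BES} D. Bate, S. Eriksson-Bique, and E. Soultanis, \emph{Fragment-wise differentiable structures}, arXiv:2402.11284.

\bibitem{BKO} D. Bate, I. Kangasniemi, and T. Orponen, \emph{Cheeger's differentiation theorem via the multilinear Kakeya inequality}, arXiv:1904.00808.

\bibitem{CHV} A. Carbery, T. S. H\"anninen, and S. I. Valdimarsson, \emph{Multilinear duality and factorisation for Brascamp--Lieb-type inequalities with applications}, arXiv:1809.02449.

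\bibitem{DES} G. C. David, S. Eriksson-Bique, and R. Schul, \emph{Coarse and pointwise tangent fields}, arXiv:2508.04653.

\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal{A}$-free measures and applications}, Ann. of Math. (2) \textbf{184} (2016), 1017--1039.

\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, Berlin, 1986.

\bibitem{Gu} L. Guth, \emph{A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 147--153.

\bibitem{K} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{LD} E. Le Donne, \emph{Lipschitz and path isometric embeddings of metric spaces}, Geom. Dedicata \textbf{166} (2013), 47--66.

\bibitem{N} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

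\bibitem{O1} R. D. Oleinik, \emph{On one relaxation of the bounded-length-distortion condition in the context of metric measure spaces}, arXiv:2607.00278.

\bibitem{O2} R. D. Oleinik, \emph{A relaxation to the post-composition approach to metric-valued Sobolev maps}, arXiv:2610.04435.

\bibitem{R} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb{C}^n$}, Springer, New York, 1980.

\bibitem{S} A. Schioppa, \emph{Derivations and Alberti representations}, Adv. Math. \textbf{293} (2016), 436--528.

\end{thebibliography}

\end{document}
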